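\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand\bG{{\mathbb G}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\kb{\bar{k}}
\newcommand\aff{\operatorname{aff}}
\newcommand\id{\operatorname{id}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pic{\operatorname{Pic}}

\title[Classification of anti-affine groups]
{A short proof of the classification of anti-affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Anti-affine groups over an arbitrary field were classified by Brion
and by C.~and F.~Sancho de Salas. We derive their classification from
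the divisibility of the affine part and a lifting property of pointed
torsors, without using the theory of extensions of abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A scheme over a field $k$ is called \emph{anti-affine} if its ring of
global functions is $k$. By Chevalley's theorem, an anti-affine group
scheme $G$ of finite type comes with a quotient map $\alpha : G \to A$
onto an abelian variety, whose kernel $G_{\aff}$ is affine. For a fixed
$A$, these groups are classified by a Galois-stable lattice
$\Lambda \subset A^{\vee}(k_s)$, together with a subspace
$V \subset H^1(A,\cO_A)$ in characteristic $0$. This is due to Brion
(see \cite[Thm.~2.7]{Br09}) and, independently, to C.~and F.~Sancho de
Salas (see \cite{SS09}, and \cite{Sa01} for algebraically closed
fields). We give a simpler proof, in Theorem \ref{thm:cla}.

\smallskip

Brion starts from two classifications: that of the extensions of $A$
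by tori (the Barsotti--Weil formula), and that of its extensions by
vector groups (the universal vector extension). He determines the
anti-affine groups of each kind, and then treats their fibre products.
In positive characteristics, he shows that $G$ is semi-abelian over the
algebraic closure, and invokes a descent theorem for that property.
The later accounts \cite[Sec.~3.3]{Br12} and \cite[Sec.~5.5]{Br17a}
keep this division into cases. The route of \cite{SS09} is to classify
torsors under all commutative affine group schemes, by maps from the
Cartier dual to the Picard functor.

\smallskip

Our argument rests on two observations. First, the minimality of
$G_{\aff}$ forces it to be divisible. This gives its structure directly
over $k$, whether $k$ is perfect or not (Lemma \ref{lem:div}).
Secondly, if $\Lambda$ and $V$ are \emph{defined} as the kernels of
$\alpha^*$, then $G$ is universal among the pointed anti-affine schemes
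over $A$ on which $\Lambda$ and $V$ vanish (Lemma \ref{lem:lift}). This
one property yields the uniqueness of $G$, its descent from a Galois
extension, and its group law.

\smallskip

Thus, we need neither classification of extensions, nor the descent
theorem, nor Cartier duality beyond diagonalizable groups, nor the
affinization theorem. The multiplicative and additive groups are
handled together. Apart from Chevalley's theorem, which enters the
statement, and generalities on torsors and Galois descent, the
prerequisites are the three textbook facts listed below.

\smallskip

Several of the ideas have earlier sources. The divisibility of $G$
itself is \cite[Lem.~1.6]{Br09}; divisible groups are discussed further
in \cite{Br17b}. The minimality of $G_{\aff}$ is used in \cite{SS09}
to rule out finite quotients, and that article also views anti-affine
groups as torsors. Obtaining a group law on a torsor by lifting the
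addition of $A$ is Serre's method in \cite[Chap.~VII]{Se59}. The kernels
of pull-back maps occur in \cite[Sec.~2.4]{Br09}, where the universal
morphisms of \cite{Se58} are described as an application of the
classification; we reverse that order. Finally, Proposition
\ref{prop:tor}\,(i) and the use of base points for descent are familiar
from the theory of torsors under tori (see \cite{CS87}).

\bigskip

\noindent
{\bf Notation and conventions.}
We fix separable and algebraic closures $k_s \subset \kb$ of $k$, and
put $\Gamma_k = \Gal(k_s/k)$. A \emph{lattice} is a free abelian group
of finite rank. Schemes are separated and of finite type over $k$.
A \emph{pointed} scheme has a chosen rational point (the neutral
element, for a group), and pointed morphisms preserve these points.

Since $\cO(Y \times Z) = \cO(Y) \otimes_k \cO(Z)$ and
$\cO(Y_K) = \cO(Y) \otimes_k K$, products of anti-affine schemes are
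anti-affine, and anti-affineness can be tested over any field extension
$K$. A morphism from an anti-affine scheme to an affine one is constant.

For a connected group scheme $G$, the \emph{affine part} $G_{\aff}$ is
the smallest among the normal connected affine subgroup schemes whose
quotient is an abelian variety (see \cite[Thm.~9.2.1]{BLR90}). We fix an
abelian variety $A$, with dual $A^{\vee}$. An \emph{anti-affine group
over $A$} is an anti-affine group scheme $G$ with a faithfully flat
homomorphism $\alpha : G \to A$ of kernel $G_{\aff}$. Isomorphisms over
$A$ are required to commute with $\alpha$.

To any morphism $f : Y \to A$ we attach
\begin{align*}
\Lambda(f) &:= \ker \big( f^* : A^{\vee}(k_s) \to \Pic(Y_{k_s}) \big),\\
V(f) &:= \ker \big( f^* : H^1(A,\cO_A) \to H^1(Y,\cO_Y) \big).
\end{align*}
Then $\Lambda(f)$ is stable under $\Gamma_k$, and
$V(f_{k_s}) = V(f) \otimes_k k_s$. We use the following facts.

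\smallskip

\noindent
(F1) Commutative group schemes form an abelian category (see
\cite[Exp.~VIA, 5.4]{SGA3}). In it, quotients of affine groups are
affine, and quotients of abelian varieties are abelian varieties.
Moreover, $nA = A$ for all $n \geq 1$ (see \cite[Sec.~6]{Mu70}).

\smallskip

\noindent
(F2) A commutative affine group scheme $N$ has a subgroup $M$ of
multiplicative type with $N/M$ unipotent. In characteristic $p > 0$,
some power of $p$ kills $N/M$; in characteristic $0$, we have
$N \simeq M \times \bG_a^d$ (see \cite[IV.2, IV.3.1.1]{DG70}).

\smallskip

\noindent
(F3) For any algebraic extension $K \subset \kb$ of $k$, the group
$A^{\vee}(K)$ consists of the classes in $\Pic(A_K)$ that are
translation-invariant over $\kb$. A line bundle in $A^{\vee}(K)$ having
a non-zero section is trivial. For $\xi \in A^{\vee}(k)$ and morphisms
$f,g : Y \to A$, we have
\begin{equation}\label{eqn:add}
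(f+g)^* \xi = f^* \xi + g^* \xi
\end{equation}
(see \cite[Sec.~8]{Mu70}). By the K\"unneth formula for $A \times A$,
the identity (\ref{eqn:add}) also holds for $\xi \in H^1(A,\cO_A)$.

\section{Basic properties}

\subsection{The affine part}
\label{subsec:aff}

We call a group \emph{standard} if it has the form
$\bG_m^r \times \bG_a^d$, with $d = 0$ when $k$ has positive
characteristic.

\begin{lemma}\label{lem:div}
Let $G$ be an anti-affine group over $A$, and $N := G_{\aff}$. Then $G$
is commutative, $nN = N$ for all $n \geq 1$, and $N_{k_s}$ is standard.
\end{lemma}

\begin{proof}
The commutator map $G \times G \to G$ lands in the affine scheme $N$,
so it is constant. Hence $G$ is commutative.

As $nA = A$, the group $G/nG$ is a quotient of $N$. So it is affine,
and therefore trivial. The homomorphism $G \to G/nN$, $g \mapsto ng$,
is thus an epimorphism, and it kills $N$. It follows that $G/nN$ is a
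quotient of $A$, hence an abelian variety. Since $nN$ is connected and
affine, the minimality of $N$ gives $nN = N$.

Now (F2) yields $N = M$ in positive characteristics, and
$N \simeq M \times \bG_a^d$ in characteristic $0$. In either case
$nM = M$ for all $n \geq 1$. So the character group of $M$ is
torsion-free, that is, $M_{k_s} \simeq \bG_m^r$.
\end{proof}

\subsection{Torsors under standard groups}
\label{subsec:tor}

Let $N = T \times U$ be a standard group, where $T = \bG_m^r$ and
$U = \bG_a^d$. The $N$-torsors over a scheme $Y$ are classified by
$\Pic(Y)^r \times H^1(Y,\cO_Y)^d$. We refer to the components
$\lambda_1,\ldots,\lambda_r, v_1,\ldots,v_d$ as the \emph{classes} of
the torsor.

\begin{proposition}\label{prop:tor}
Assume that $k = k_s$. Let $\alpha : X \to A$ be an $N$-torsor with
classes $\lambda_i \in A^{\vee}(k)$ and $v_j \in H^1(A,\cO_A)$.

\smallskip

\noindent
{\rm (i)} If $X$ is anti-affine, then the $\lambda_i$ form a
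$\bZ$-basis of $\Lambda(\alpha)$, and the $v_j$ form a $k$-basis of
$V(\alpha)$.

\smallskip

\noindent
{\rm (ii)} If the $\lambda_i$ are independent over $\bZ$ and the $v_j$
are independent over $k$, then $X$ is anti-affine.
\end{proposition}

\begin{proof}
Let $E$ be $\bG_m$ or $\bG_a$. Pushing out $X$ defines a map
$$
c : \Hom(N,E) \longrightarrow H^1(A,E),
$$
which is $\bZ$-linear, resp.\ $k$-linear. As $N$ is standard, the
projections $N \to E$ form a basis of $\Hom(N,E)$; their images are the
$\lambda_i$, resp.\ the $v_j$. An $E$-torsor $P \to A$ has class $c(h)$
exactly when there is an $A$-morphism $\varphi : X \to P$ satisfying
\begin{equation}\label{eqn:equ}
\varphi(n \cdot x) = h(n) \cdot \varphi(x).
\end{equation}

(i) We show that $c$ is injective with image $\ker(\alpha^*)$.
If $c(h) = 0$, then (\ref{eqn:equ}) holds for some morphism
$\varphi : X \to E$. This morphism is constant, so $h$ is trivial.

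Next, $\alpha^* P$ is trivial if and only if there is an $A$-morphism
$\varphi : X \to P$. Any such morphism satisfies
$\varphi(n \cdot x) = h(n,x) \cdot \varphi(x)$ for a unique
$h : N \times X \to E$. Since $\cO(N \times X) = \cO(N)$, the map $h$
depends on $n$ only, and is then a homomorphism. So (\ref{eqn:equ}) is
automatic.

(ii) The assumption says that $c$ is injective for both choices of $E$.
The $N$-module $\cO(X)$ is the sum of its $T$-weight spaces. If the
space of weight $\chi$ is non-zero, then it contains a non-zero
$U$-invariant, as $U$ is unipotent. This is a section of a line bundle
of class $\pm c(\chi)$. Hence $c(\chi) = 0$ by (F3), and $\chi$ is
trivial. So $T$ acts trivially on $\cO(X)$.

If $\cO(X) \neq k$, then $\cO(X)/k$ has a non-zero $U$-invariant.
It is represented by a non-constant function $\varphi$ such that
$\varphi(n \cdot x) = h(n) + \varphi(x)$, where
$h \in \Hom(N,\bG_a)$. By (\ref{eqn:equ}) we have $c(h) = 0$, whence
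$h = 0$. Thus $\varphi \in \cO(X)^N = \cO(A) = k$, a contradiction.
\end{proof}

\section{Structure}

\subsection{The lifting property}
\label{subsec:lift}

We say that a pointed morphism $\alpha : X \to A$ is a \emph{cover} if
$X$ is anti-affine and $\alpha_{k_s}$ can be made into a torsor under a
standard group, with classes $\lambda_i$ in $A^{\vee}(k_s)$.

\begin{lemma}\label{lem:lift}
Let $\alpha : X \to A$ be a cover, and $f : Y \to A$ a pointed morphism
with $Y$ anti-affine. Then $f$ has at most one pointed lift $Y \to X$.
It has one if and only if $\Lambda(\alpha) \subset \Lambda(f)$ and
$V(\alpha) \subset V(f)$.
\end{lemma}

\begin{proof}
We may assume that $k = k_s$, since a unique pointed lift over $k_s$ is
$\Gamma_k$-invariant, and so is defined over $k$. Let $N$ be the
structure group. The lifts of $f$ are the sections of the $N$-torsor
$f^*X$, whose classes are the $f^*\lambda_i$ and $f^*v_j$. By
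Proposition \ref{prop:tor}\,(i), these classes vanish exactly when the
two inclusions hold. In that case, the lifts are permuted simply
transitively by $N(Y) = N(k)$. So are the rational points of
$\alpha^{-1}(0)$, and hence exactly one lift is pointed.
\end{proof}

In particular, \emph{two covers with the same $\Lambda$ and $V$ are
isomorphic by a unique pointed $A$-morphism}: each lifts to the other,
and both composites are the identity by uniqueness.

\subsection{The group law}
\label{subsec:law}

\begin{proposition}\label{prop:law}
{\rm (i)} Every anti-affine group over $A$ is a cover.

\smallskip

\noindent
{\rm (ii)} Every cover $\alpha : X \to A$ has a structure of anti-affine
group over $A$, with the base point as neutral element.

\smallskip

\noindent
{\rm (iii)} Every pointed $A$-morphism between anti-affine groups over
$A$ is a homomorphism.
\end{proposition}

\begin{proof}
(i) The map $G \to A$ is a torsor under $G_{\aff}$, which is standard
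over $k_s$ by Lemma \ref{lem:div}. Each translation of $A_{\kb}$ lifts
to a translation of $G_{\kb}$, and the latter commutes with the action
of $G_{\aff}$. So the classes $\lambda_i$ are translation-invariant.

(ii) By (\ref{eqn:add}), pulling back under
$\alpha p_1 + \alpha p_2 : X \times X \to A$ or under
$-\alpha : X \to A$ kills $\Lambda(\alpha)$ and $V(\alpha)$. So these
maps have pointed lifts $X \times X \to X$ and $X \to X$, which we take
as multiplication and inverse. Each group axiom equates two pointed
lifts of the same morphism $X^m \to A$, and hence holds by Lemma
\ref{lem:lift}.

Now $\alpha$ is a faithfully flat homomorphism. Its kernel $H$ is
smooth, connected and affine, being a fibre of the torsor over $k_s$.
Thus $X_{\aff} \subset H$. The quotient $H/X_{\aff}$ is a smooth
connected affine subgroup of an abelian variety, so $H = X_{\aff}$.

(iii) For such a morphism $\varphi : G \to G'$, the maps
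$\varphi(x+y)$ and $\varphi(x) + \varphi(y)$ are pointed lifts of the
same morphism $G \times G \to A$.
\end{proof}

\subsection{Classification}
\label{subsec:cla}

We can now prove the theorem of Brion and of C.~and F.~Sancho de Salas.

\begin{theorem}\label{thm:cla}
Let $A$ be an abelian variety over an arbitrary field $k$, and let
$(G,\alpha)$ run over the isomorphism classes of anti-affine groups
over $A$.

\smallskip

\noindent
{\rm (i)} If $k$ has positive characteristic, then
$(G,\alpha) \mapsto \Lambda(\alpha)$ is a bijection onto the set of
$\Gamma_k$-stable lattices $\Lambda \subset A^{\vee}(k_s)$.

\smallskip

\noindent
{\rm (ii)} If $k$ has characteristic $0$, then
$(G,\alpha) \mapsto (\Lambda(\alpha),V(\alpha))$ is a bijection onto
the set of pairs $(\Lambda,V)$ consisting of such a lattice and a
$k$-subspace $V \subset H^1(A,\cO_A)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:law}, it suffices to classify covers. For a
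cover $\alpha$, Proposition \ref{prop:tor}\,(i) shows that the
$\Gamma_k$-stable group $\Lambda(\alpha)$ is a lattice, and that
$V(\alpha) = 0$ in positive characteristics. We saw after Lemma
\ref{lem:lift} that these invariants determine the cover.

It remains to realize a given pair $(\Lambda,V)$, where $V = 0$ in case
(i). Choose bases $(\lambda_i)$ of $\Lambda$ and $(v_j)$ of $V$, and a
finite Galois extension $K/k$ such that all $\lambda_i$ lie in
$A^{\vee}(K)$. Let $\alpha : X \to A_K$ be the torsor with these
classes. Its fibre at $0$ is a trivial torsor, so we may choose a base
point there. By Proposition \ref{prop:tor}, $X$ is a cover of $A_K$ with
invariants $\Lambda$ and $V \otimes_k K$.

For $\sigma \in \Gal(K/k)$, the conjugate cover ${}^{\sigma}X \to A_K$
has invariants $\sigma(\Lambda) = \Lambda$ and $V \otimes_k K$. So there
is a unique pointed $A_K$-isomorphism
$\varphi_{\sigma} : {}^{\sigma}X \to X$, and uniqueness gives
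$\varphi_{\sigma\tau} = \varphi_{\sigma} \circ {}^{\sigma}\varphi_{\tau}$.
This descent datum is effective because $\alpha$ is an affine morphism
(see \cite[Sec.~6.1, 6.2]{BLR90}), and it preserves the base point.
Hence $X$ descends to a cover of $A$ with invariants $(\Lambda,V)$.
\end{proof}

\begin{remarks}
(i) The proof of Proposition \ref{prop:tor}\,(i) identifies $\Lambda$
with the character group of $(G_{\aff})_{k_s}$, and $V$ with
$\Hom(G_{\aff},\bG_a)$, by push-out. So our bijection is the one
obtained in \cite{Br09}.

\smallskip

\noindent
(ii) Morphisms are classified at the same time. By Lemma \ref{lem:lift}
and Proposition \ref{prop:law}\,(iii), a homomorphism $G \to G'$ over
$A$ exists if and only if $\Lambda' \subset \Lambda$ and
$V' \subset V$, and then it is unique.

\smallskip

\noindent
(iii) We did not assume that anti-affine groups are smooth or
commutative. Both properties follow from Lemma \ref{lem:div}, as does
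the fact that these groups are semi-abelian in positive
characteristics.
\end{remarks}

\end{document}
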